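\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Semidefinite criteria for subnormal completion]{Multivariable subnormal completion has no\\ semidefinite criterion beyond quadratic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one variable, and for quadratic data in two variables, the Subnormal Completion Problem (SCP) is solved by the positivity of finitely many matrices built linearly from the moments. We prove that no criterion of this kind exists for cubic or higher data in two or more variables, whatever the size of the matrices and however many auxiliary unknowns are allowed. The failure occurs as soon as one pair of weights is added to the quadratic data. In dual terms, the cone of copositive ternary cubics is not a spectrahedral shadow. We then find all polyhedra $K$ and all degrees for which the truncated $K$-moment problem is semidefinite. We also show that in degree at least four the only convex set of dimension at least two with this property is the whole plane, where Hilbert's theorem on ternary quartics applies.
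\end{abstract}

\maketitle

\section{Introduction}

We determine exactly when the Subnormal Completion Problem (SCP) for multivariable weighted shifts can be solved by matrix positivity. In SCP one is given the weights $\Omega_m$ of a commuting $d$-variable weighted shift at the lattice points $\bk\in\Z_+^d$ with $|\bk|\le m$, and one asks whether some subnormal shift begins with these weights. Prescribing $\Omega_m$ is the same as prescribing the moments $\gamma_\bk$ for $|\bk|\le m+1$. The data are called \emph{quadratic} when $m=1$ and \emph{cubic} when $m=2$.

For $d=1$ the problem was solved by R. Curto and L. Fialkow \cite[Theorem 3.5]{CF1}. A completion exists precisely when two Hankel matrices of moments are positive semidefinite and a certain vector of moments lies in the range of one of them. An equivalent condition is the existence of an $\ell$-hyponormal completion, with $\ell=[m/2]+1$. For $d=2$ and $m=1$, R. Curto, S.H. Lee and J. Yoon \cite{CLY2} proved that the positivity of the $3\times3$ moment matrix suffices. They treat higher moments as unknowns and choose them so that the moment and localizing matrices of \cite{CF2} are positive. They asked for a solution for every $m$, and left the case $m=2$ open. Sufficient conditions in several variables were later given by D. Kimsey \cite{Kim2}. When the support is not confined to the quadrant, positivity still solves the nonsingular cubic and quartic moment problems in the plane (\cite{Kim1}, \cite{FN}).

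It is therefore reasonable to look for a solution of the following form: a completion exists if and only if there are real numbers $w_1,\dots,w_s$ such that
\begin{equation}\label{lmi}
A+\sum_{\bk}\gamma_\bk A_\bk+\sum_{j=1}^s w_jB_j\ \ge\ 0 .
\end{equation}
Here $A$, $A_\bk$, $B_j$ are real symmetric matrices, of any finite size, which do not depend on the data. We call this a \emph{semidefinite criterion}. The notion covers every finite list of moment and localizing matrices, of any order, with the missing moments as unknowns. It also covers range conditions: $H\ge0$ and $v\in\operatorname{Ran}H$ hold exactly when $\left(\begin{smallmatrix}H&v\\ v^T&w\end{smallmatrix}\right)\ge0$ for some $w$.

\begin{problem}\label{problem}
For which $d$ and $m$ does SCP have a semidefinite criterion?
\end{problem}

Our main result gives the complete answer. In two variables, the theorem of \cite{CLY2} is the last of its kind.

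\begin{theorem}\label{main}
The $d$-variable SCP for $\Omega_m$ has a semidefinite criterion if and only if
\[
d=1,\qquad\text{or}\qquad m=0,\qquad\text{or}\qquad m=1\text{ and }d\le3 .
\]
For $d=2$ there is no such criterion even when the data consist only of $\Omega_1$ and the pair of weights $(\alpha_{11},\beta_{11})$.
\end{theorem}

SCP is closely tied to the truncated $K$-moment problem for $K=\R_+^d$, and Problem \ref{problem} makes sense for any closed set $K\subseteq\R^d$. Let $\cM_n(K)$ be the cone of moment sequences $(\int x^\bk\,d\mu)_{|\bk|\le n}$ of positive measures on $K$. We say that $K$ is \emph{semidefinite in degree $n$} if the closure of $\cM_n(K)$ is described by a condition of the form \eqref{lmi}. If $\cM_n(K)$ has such a description then so does its closure, and for compact $K$ the two cones coincide. In dimension one the classical Hankel conditions work in every degree, so we assume $d\ge2$.

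\begin{theorem}\label{convex}
Let $K\subseteq\R^d$, $d\ge2$, be a closed convex set with nonempty interior.

\noindent(i) For $n\ge4$, $K$ is semidefinite in degree $n$ if and only if $K=\R^2$ and $n\le5$.

\noindent(ii) If $K$ is semidefinite in degree $3$, then $K$ has only one supporting hyperplane at each boundary point. If $K$ is moreover compact, its boundary contains no line segment.
\end{theorem}

\begin{theorem}\label{polyhedra}
Let $K\subseteq\R^d$, $d\ge2$, be a polyhedron with nonempty interior, and let $b$ be the codimension of a largest affine subspace contained in $K$. Then $K$ is semidefinite in degree $n\ge2$ exactly in the following cases:
\[
n=2\text{ and }b\le3;\qquad n=3\text{ and }b\le1;\qquad n\in\{4,5\}\text{ and }K=\R^2 .
\]
\end{theorem}

For example, the cubic moment problems on a triangle and on a square have no semidefinite criterion, and neither do the quartic problems on a disk, a strip or a half-plane.

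Sets described by \eqref{lmi} are known as \emph{spectrahedral shadows}. The first convex semialgebraic sets which are not spectrahedral shadows were found by C. Scheiderer \cite{Sch}. His results exclude semidefinite criteria in degree $n\ge6$ when $d=2$, and in degree $n\ge4$ when $d\ge3$. M. Bodirsky, M. Kummer and A. Thom \cite{BKT} proved that the copositive $5\times5$ matrices do not form a spectrahedral shadow, which excludes quadratic data for $d\ge4$. The affirmative cases in our three theorems all come from classical results (\cite{Hil}, \cite{Dia}, \cite{CLR}, \cite{CF1}; see also \cite{AB}). For SCP this left the cases $(d,m)=(2,2)$, $(2,3)$, $(2,4)$ and $(3,2)$, including the first one left open in \cite{CLY2}.

Our contribution consists of two new obstructions, one for cubics on a quadrant (Section \ref{cubic}) and one for quartics on a half-plane (Section \ref{description}). A limiting argument (Section \ref{abstract}) carries them over to other sets. The examples in \cite{Sch} and \cite{BKT} each come from a single polynomial which is not a sum of squares. The cubic obstruction comes instead from the family
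\[
(x+y-1)^2+2\varepsilon\,xy(x+y-1)+\varepsilon^2xy ,
\]
which has size $\varepsilon^2$ on the line $x+y=1$ and size $\varepsilon$ on the line at infinity. These two rates conflict at the point where the lines meet, although that point lies outside the closure of the quadrant. In Section \ref{hypo} we add an explicit example showing that $\ell$-hyponormal completions also fail to detect subnormal ones, even if all $\ell$ are used.

Both obstructions rely on the following theorem.

\begin{theorem}[\cite{BKT}]\label{bkt}
Let $E\subseteq\Z_+^d$ be finite. The cone of polynomials which have exponents in $E$ and are nonnegative on $\R^d$ is a spectrahedral shadow if and only if there is an integer $N\ge1$ such that $p(x_1^N,\dots,x_d^N)$ is a sum of squares of real polynomials for every $p$ in the cone.
\end{theorem}

\section{Notation and Preliminaries}\label{notation}

Write $\R_+:=[0,\infty)$, let $\be_1,\dots,\be_d$ be the unit vectors of $\Z_+^d$, and let $\{e_\bk\}$ be the standard basis of $\ell^2(\Z_+^d)$. A \emph{$d$-variable weighted shift} $\mathbf T=(T_1,\dots,T_d)$ is defined by $T_ie_\bk:=\alpha^{(i)}_\bk e_{\bk+\be_i}$, where the weights $\alpha_\bk^{(i)}$ are positive and bounded. For $d=2$ we write $\alpha_\bk$ and $\beta_\bk$ for $\alpha^{(1)}_\bk$ and $\alpha^{(2)}_\bk$. The operators $T_i$ commute exactly when the rule
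\begin{equation}\label{moments}
\gamma_{\mathbf 0}:=1,\qquad \gamma_{\bk+\be_i}:=(\alpha^{(i)}_\bk)^2\gamma_\bk
\end{equation}
is consistent. The numbers $\gamma_\bk$ are then the \emph{moments} of $\mathbf T$.

A commuting tuple is \emph{subnormal} if it extends to a commuting tuple of normal operators on a larger space. By Berger's theorem in several variables \cite{JL}, $\mathbf T$ is subnormal if and only if $\gamma_\bk=\int x^\bk\,d\mu$ for all $\bk$, where $\mu$ is a compactly supported probability measure on $\R_+^d$. Conversely, every such measure with $\mu((0,\infty)^d)>0$ defines a subnormal weighted shift through \eqref{moments}. For $d=2$, a commuting shift is \emph{$\ell$-hyponormal} if and only if
\begin{equation}\label{lhypo}
M_\bu(\ell):=(\gamma_{\bu+\bk+\bk'})_{|\bk|,|\bk'|\le\ell}\ \ge\ 0\qquad\text{for all }\bu\in\Z_+^2
\end{equation}
(\cite[Theorem 2.4]{CLY1}).

From now on we shorten ``spectrahedral shadow'' to \emph{shadow}. Finite intersections, linear images, linear preimages, closures, and convex hulls of finite unions of shadows are shadows. So is the dual cone $Q^*$ of a shadow $Q$, that is, the set of linear functionals nonnegative on $Q$ (see \cite{NP} and the introduction of \cite{Sch}).

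If $U$ is a space of real functions with $\dim U=r<\infty$, let $\Sigma U^2$ be the cone of sums of squares of elements of $U$. It is a linear image of the cone of positive semidefinite $r\times r$ matrices. Hence it is a shadow, and each of its elements is a sum of $r$ squares. When $U$ consists of all polynomials up to a given degree, $\Sigma U^2$ is closed.

We also use P. Diananda's theorem \cite{Dia}: a quadratic form in at most four variables which is nonnegative on the orthant is the sum of a positive semidefinite form and a form with nonnegative coefficients. Dually, a positive semidefinite matrix of size at most four with nonnegative entries is a sum of matrices $vv^T$, where the vectors $v$ have nonnegative entries.

\section{Statement of the Problem in Terms of Nonnegative Polynomials}\label{statement}

\begin{definition}
An \emph{initial set} is a finite nonempty set $S\subseteq\Z_+^d$ such that $\bk\in S$ whenever $\bk\in\Z_+^d$ and $\bk+\be_i\in S$ for some $i$. We let $\cC(S)$ be the set of all $(\gamma_\bk)_{\bk\in S}$ which are the moments of some subnormal $d$-variable weighted shift.
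\end{definition}

\begin{notation}
The data $\Omega_m$ correspond to $S=\{\bk:|\bk|\le m+1\}$. For $d=2$, adjoining $(\alpha_{11},\beta_{11})$ to $\Omega_1$ prescribes the two further moments $\gamma_{21}=\alpha_{11}^2\gamma_{11}$ and $\gamma_{12}=\beta_{11}^2\gamma_{11}$. The resulting initial set is
\[
S_0:=\{\bk\in\Z_+^2:|\bk|\le2\}\cup\{(2,1),(1,2)\}.
\]
For $K\subseteq\R^d$, we let $\cP_S(K)$ be the cone of real polynomials with exponents in $S$ which are nonnegative on $K$. We write $\cP_n(K)$ when $S=\{\bk:|\bk|\le n\}$.
\end{notation}

The interval $(0,\infty)$ is a shadow, since $t>0$ exactly when $\left(\begin{smallmatrix}t&1\\1&w\end{smallmatrix}\right)\ge0$ for some $w$. Thus the standing requirements $\gamma_{\mathbf 0}=1$ and $\gamma_\bk>0$ can be absorbed in \eqref{lmi}, and SCP on $S$ has a semidefinite criterion if and only if $\cC(S)$ is a shadow. We pair a polynomial $f=\sum f_\bk x^\bk$ with a sequence $\gamma$ by $\sum f_\bk\gamma_\bk$.

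\begin{lemma}\label{dual}
(i) If $\cC(S)$ is a shadow, then so is $\cP_S(\R_+^d)$.

\noindent(ii) A closed set $K$ is semidefinite in degree $n$ if and only if $\cP_n(K)$ is a shadow.

\noindent(iii) If $\cP_n(K)$ is a shadow, $n'\le n$, and $\pi:\R^d\to\R^{d'}$ is affine, then $\cP_{n'}(\pi(K))$ is a shadow.
\end{lemma}

\begin{proof}
Every element of $\cC(S)$ comes from a measure on $\R_+^d$, and $\cC(S)$ contains the moments of the point mass at each point of $(0,\infty)^d$. Hence $\cC(S)^*=\cP_S(\R_+^d)$, which gives (i). Likewise $\cM_n(K)^*=\cP_n(K)$, and (ii) follows from the bipolar theorem. In (iii), $\cP_{n'}(\pi(K))$ is the preimage of $\cP_n(K)$ under the linear map $f\mapsto f\circ\pi$.
\end{proof}

\section{An Abstract Limit Principle}\label{abstract}

In this section we show that semidefiniteness passes from a set to limits of its affine images. We need a version of the factorization criterion of \cite{GPT} and \cite[Section 3]{Sch}. Since we impose no regularity on the functions involved, we include the proof.

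\begin{lemma}\label{factor}
Let $K\subseteq\R^d$ have nonempty interior.

\noindent(i) If $\cP_n(K)$ is a shadow, there is a finite dimensional space $U$ of real functions on $K$ such that $f|_K\in\Sigma U^2$ for all $f\in\cP_n(K)$.

\noindent(ii) Let $D$ be dense in $K$. If there is a finite dimensional space $U$ of real functions on $D$ such that $f|_D\in\Sigma U^2$ for all $f\in\cP_n(K)$, then $\cP_n(K)$ is a shadow.
\end{lemma}

\begin{proof}
(i) Write $\cP_n(K)=\{f:A(f,w)\ge0\text{ for some }w\}$, with $A$ affine. The cone $\cP_n(K)$ contains no line, so $A(f,w)$ determines $f$. Thus $\cP_n(K)=\{f_Y:Y\in L,\ Y\ge0\}$, where $L$ is an affine space of symmetric matrices and $Y\mapsto f_Y$ is affine. After restricting to the largest range attained by a positive semidefinite element of $L$, we may assume that $L$ contains a positive definite matrix.

For $x\in K$, the affine function $Y\mapsto f_Y(x)$ is nonnegative on $\{Y\in L:Y\ge0\}$. By semidefinite duality there are a matrix $B(x)\ge0$ and a number $c(x)\ge0$ with $f_Y(x)=\operatorname{tr}(B(x)Y)+c(x)$ for all $Y\in L$. When $Y\ge0$, the trace is the sum of the squares of the entries of $B(x)^{1/2}Y^{1/2}$. So we let $U$ be spanned by $\sqrt c$ and the entries of $B^{1/2}$.

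(ii) By hypothesis and continuity, $\cP_n(K)$ is the preimage of the shadow $\Sigma U^2$ under $f\mapsto f|_D$.
\end{proof}

The next result is an analogue of the lower semicontinuity of positive semidefinite rank \cite{FGPRT}.

\begin{theorem}\label{limit}
Let $K,C\subseteq\R^d$ be convex sets with nonempty interior. Suppose there are invertible affine maps $\varphi_j$ such that $\varphi_j(K)\subseteq C$ for all $j$, and each interior point of $C$ lies in $\varphi_j(K)$ for all large $j$. If $\cP_n(K)$ is a shadow, then so is $\cP_n(C)$.
\end{theorem}

\begin{proof}
Take $U$ as in Lemma \ref{factor}(i), let $r:=\dim U$, and extend the functions in $U$ by zero outside $K$. Let $D$ be the interior of $C$, and fix a free ultrafilter $\omega$ on the positive integers. Let $V$ be the vector space of all functions on $D$ of the form
\[
x\mapsto\lim_{j\to\omega}g_j(\varphi_j^{-1}(x)),
\]
where $g_j\in U$ and the sequence $g_j(\varphi_j^{-1}(x))$ is bounded for each $x\in D$. The determinant formed by evaluating $r+1$ elements of $V$ at $r+1$ points is a limit of vanishing determinants. Hence $\dim V\le r$.

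Let $f\in\cP_n(C)$. Then $f\circ\varphi_j\in\cP_n(K)$, so $f\circ\varphi_j=\sum_{i=1}^rg_{ij}^2$ on $K$, with $g_{ij}\in U$. For $x\in D$ and large $j$ this reads $f(x)=\sum_ig_{ij}(\varphi_j^{-1}(x))^2$. The $r$ sequences on the right are therefore bounded, and in the limit $f|_D\in\Sigma V^2$. Now apply Lemma \ref{factor}(ii).
\end{proof}

\begin{remark}\label{tangent}
If $p\in K$, the sets $j(K-p)$ increase to a convex cone, whose closure $C$ is the \emph{tangent cone} of $K$ at $p$. A convex set has the same interior as its closure, so Theorem \ref{limit} applies to $K$ and $C$.
\end{remark}

\section{Fermat Curves as an Obstruction for Cubic Data}\label{cubic}

We now treat the initial set $S_0$, and deduce Theorem \ref{main}.

\begin{theorem}\label{corner}
The cone $\cP_{S_0}(\R_+^2)$ is not a shadow. Consequently, neither is $\cP_S(\R_+^2)$ for any initial set $S\supseteq S_0$. In particular, $\cP_3(\R_+^2)$ is not a shadow.
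\end{theorem}

\begin{proof}
Put $h:=x+y-1$, and for $\varepsilon>0$ let
\[
f_\varepsilon:=h^2+2\varepsilon\,xy\,h+\varepsilon^2xy .
\]
The exponents of $f_\varepsilon$ lie in $S_0$. Let $x,y\ge0$. If $h\ge0$, all three terms are nonnegative. If $h<0$, then $xy\le1$, and
\[
f_\varepsilon=(1-xy)h^2+xy(h+\varepsilon)^2\ge0 .
\]
Thus $f_\varepsilon\in\cP_{S_0}(\R_+^2)$.

Assume that $\cP_{S_0}(\R_+^2)$ is a shadow. The map $f\mapsto f(x^2,y^2)$ identifies it with the cone in Theorem \ref{bkt} for $E=\{2\bk:\bk\in S_0\}$. Hence there is an integer $N$, independent of $\varepsilon$, such that
\begin{equation}\label{sos}
f_\varepsilon(u^{2N},v^{2N})=\sum_{i=1}^rg_i(u,v)^2
\end{equation}
for real polynomials $g_i$ depending on $\varepsilon$. The left side has degree $6N$, so the $g_i$ belong to the space $W$ of real polynomials of degree at most $3N$, and we may take $r=\dim W$. For $g\in W$, let $\hat g$ be the homogeneous part of degree $3N$. The terms of degree $6N$ in \eqref{sos} give
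\begin{equation}\label{top}
\sum_{i=1}^r\hat g_i(u,v)^2=2\varepsilon\,u^{2N}v^{2N}(u^{2N}+v^{2N}).
\end{equation}
Fix $\zeta\in\mathbb C$ with $\zeta^{2N}=-1$. We shall estimate $\hat g_i$ and $\partial_u\hat g_i$ at $(\zeta,1)$. The constants $c_1,c_2$ below do not depend on $\varepsilon$.

\smallskip
\textbf{Step 1}: $|\hat g_i(\zeta,1)|\le c_1\varepsilon$. Let $\Phi:=u^{2N}+v^{2N}-1$, and let $\Gamma\subseteq\R^2$ be its real zero set, which is compact and infinite. The polynomial $\Phi$ is irreducible over $\mathbb C$, by Eisenstein's criterion at the prime $u-1$ of $\mathbb C[u]$. If $g\in W$ vanishes on $\Gamma$, then $\Phi$ divides $g$, by B\'ezout's theorem. In that case $u^{2N}+v^{2N}$ divides $\hat g$, so $\hat g(\zeta,1)=0$. The linear map $g\mapsto\hat g(\zeta,1)$ thus factors through the finite dimensional normed space $W|_\Gamma$, and therefore
\[
|\hat g(\zeta,1)|\le c_1\max_\Gamma|g|\qquad(g\in W).
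\]
On $\Gamma$, identity \eqref{sos} becomes $\sum g_i^2=\varepsilon^2u^{2N}v^{2N}\le\varepsilon^2$. The estimate follows.

\smallskip
\textbf{Step 2}: $|\partial_u\hat g_i(\zeta,1)|\le c_2\sqrt\varepsilon$. By \eqref{top}, $|\hat g_i|\le\sqrt{2\varepsilon}$ on the circle $u^2+v^2=1$. The maximum modulus on this circle is a norm on the real binary forms of degree $3N$, and every linear functional on that space is bounded.

\smallskip
\textbf{Step 3}. Differentiate \eqref{top} with respect to $u$ and evaluate at $(\zeta,1)$. The factor $u^{2N}+v^{2N}$ vanishes there, so
\[
2\sum_{i=1}^r\hat g_i(\zeta,1)\,\partial_u\hat g_i(\zeta,1)=4N\varepsilon\,\zeta^{4N-1}.
\]
Steps 1 and 2 now give $2N\varepsilon\le rc_1c_2\,\varepsilon^{3/2}$, which is false for small $\varepsilon$.

Hence $\cP_{S_0}(\R_+^2)$ is not a shadow. For $S\supseteq S_0$ it is the intersection of $\cP_S(\R_+^2)$ with a linear subspace, and the other assertions follow.
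\end{proof}

\begin{remark}
The irreducibility of the Fermat curve is also used in the treatment of the Horn form in \cite[Section 3]{BKT}, where the summands must vanish on the curve. Here they are only small on it, and the contradiction comes from comparing the rates $\varepsilon$ and $\sqrt\varepsilon$ at a nonreal point at infinity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that SCP for $\Omega_m$ has a semidefinite criterion. By Lemma \ref{dual}(i), $\cP_{m+1}(\R_+^d)$ is a shadow. If $d\ge2$ and $m\ge2$, Lemma \ref{dual}(iii) shows that $\cP_3(\R_+^2)$ is a shadow, contrary to Theorem \ref{corner}. If $d\ge4$ and $m=1$, it shows that $\cP_2(\R_+^4)$ is a shadow. After homogenization this is the cone of copositive $5\times5$ matrices, which is not a shadow by \cite{BKT}. The last assertion of the theorem is Theorem \ref{corner} combined with Lemma \ref{dual}(i) for $S=S_0$.

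We turn to the remaining cases. For $d=1$ the criterion is \cite[Theorem 3.5]{CF1}, with the range condition rewritten as in the Introduction. For $m=0$ a point mass always gives a completion.

Let $m=1$ and $d\le3$, and put $M:=(\gamma_{\bk+\bk'})_{|\bk|,|\bk'|\le1}$. We show that the necessary condition $M\ge0$ is sufficient; for $d=2$ this is the theorem of \cite{CLY2}. Consider the space of symmetric matrices with range contained in $\operatorname{Ran}M$, and in it the cone $Q$ of positive semidefinite matrices with nonnegative entries. The entries of $M$ are positive, so $M$ is an interior point of $Q$. By Diananda's theorem, $Q$ is generated by the matrices $vv^T$ with $v\in\operatorname{Ran}M\cap\R_+^{d+1}$. Adding to $v$ a small positive multiple of a column of $M$ makes all its entries positive. So the vectors with positive entries generate a convex cone which is dense in $Q$, and which therefore contains the interior point $M$. This represents $M$ as the moment matrix of a finitely atomic probability measure on $(0,\infty)^d$, which defines a subnormal completion.
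\end{proof}

\begin{remark}
Two natural relaxations of \eqref{lmi} do not help. First, $\cC(S)$ is convex, so if it were a finite union of shadows it would be a shadow. Thus one cannot get a criterion by allowing finitely many alternatives of the form \eqref{lmi}. Second, $\cC(S)$ has nonempty interior in the hyperplane $\gamma_{\mathbf0}=1$. A convex subset of this hyperplane which differs from $\cC(S)$ by a null set has the same closure, and hence the same dual cone. So in the negative cases of Theorem \ref{main}, no condition \eqref{lmi} is correct even for almost all data. The theorem does not exclude criteria that are nonlinear in the moments, such as those involving the rank of an extension.
\end{remark}

\section{Description of the Semidefinite $K$-Moment Problems}\label{description}

Theorem \ref{corner} will take care of sets with a corner. At a smooth boundary point the tangent cone is a half-space, and we need a second obstruction.

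\begin{theorem}\label{halfplane}
The cone $\cP_4(\R\times\R_+)$ is not a shadow.
\end{theorem}

\begin{proof}
Let
\[
F(x,y):=(x^2-1)^2+(x^2-1)y^2+y^3 .
\]
We first check that $F\ge0$ when $y\ge0$. This is clear if $|x|\ge1$. Otherwise $s:=1-x^2\in(0,1]$ and $F=s^2-sy^2+y^3$. If $y\ge s$ then $y^3\ge sy^2$, and if $y\le s$ then $s^2\ge sy^2$.

Assume that $\cP_4(\R\times\R_+)$ is a shadow. Theorem \ref{bkt}, with $E=\{(i,2j):i+j\le4\}$, gives $N$ such that $f(u^N,v^{2N})$ is a sum of squares for every $f$ in this cone. We remove the power of $u$ by rescaling, in the spirit of \cite{Rez} and \cite{Sch}. Take $f(x,y):=F(\frac{x-1}{N\varepsilon},y)$ and substitute $u=1+\varepsilon t$. We find that
\[
F\Big(\frac{(1+\varepsilon t)^N-1}{N\varepsilon},\,v^{2N}\Big)
\]
is a sum of squares in $\R[t,v]$ for each $\varepsilon>0$. These polynomials have bounded degree and converge to $F(t,v^{2N})$ as $\varepsilon\to0$. Consequently
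\begin{equation}\label{sos2}
(t^2-1)^2+(t^2-1)v^{4N}+v^{6N}=\sum_ig_i(t,v)^2
\end{equation}
for some real polynomials $g_i$.

Each $g_i$ has degree at most $2$ in $t$, so $g_i=a_i(v)(t^2-1)+b_i(v)t+c_i(v)$. The coefficient of $t^4$ gives $\sum a_i^2=1$, so the $a_i$ are constants. Setting $t=\pm1$ gives $\sum(c_i\pm b_i)^2=v^{6N}$. Comparing highest and lowest powers of $v$, we see that $c_i\pm b_i$, and hence $b_i$ and $c_i$, are constant multiples of $v^{3N}$. The right side of \eqref{sos2} therefore involves only the powers $v^0$, $v^{3N}$ and $v^{6N}$. The left side involves $v^{4N}$, a contradiction.
\end{proof}

In the next two proofs we use Lemma \ref{dual}(ii) and (iii) without further mention.

\begin{proof}[Proof of Theorem \ref{convex}]
(i) By Hilbert's theorem \cite{Hil}, $\cP_5(\R^2)=\cP_4(\R^2)$ is the cone of sums of squares of quadratics, and so is a shadow. By \cite[Section 4]{Sch}, $\cP_6(\R^2)$ and $\cP_4(\R^3)$ are not shadows. This settles the case $K=\R^d$.

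Suppose that $K\ne\R^d$ and that $\cP_n(K)$ is a shadow for some $n\ge4$. Since $K$ lies in a half-space, some affine surjection $\pi:\R^d\to\R^2$ maps $K$ into a half-plane. The closure $K'$ of $\pi(K)$ is a proper closed convex subset of $\R^2$ with nonempty interior, and $\cP_4(K')$ is a shadow. At all but countably many of its boundary points, $K'$ has a single supporting line. The tangent cone at such a point is a half-plane, so Remark \ref{tangent} contradicts Theorem \ref{halfplane}.

(ii) Let $\cP_3(K)$ be a shadow. In each of the following cases we show that $\cP_3(\R_+^2)$ is a shadow, contrary to Theorem \ref{corner}.

\smallskip
\textbf{Case 1}: $K$ has two supporting hyperplanes at a point $p$. Their equations define an affine surjection $\pi:\R^d\to\R^2$ with $\pi(p)=0$ and $\pi(K)\subseteq\R_+^2$. The tangent cone of $\pi(K)$ at $0$ is a closed convex cone in $\R_+^2$ with nonempty interior, so it is linearly isomorphic to $\R_+^2$. Apply Remark \ref{tangent}.

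\smallskip
\textbf{Case 2}: $K$ is compact and its boundary contains a segment. Let $y$ be a nonconstant affine function which is nonnegative on $K$ and vanishes at the midpoint of the segment, hence on all of it. Let $x$ be an affine function which is not constant on the segment. The image $K'$ of $K$ under $(x,y)$ is a compact convex subset of $\R\times\R_+$ with nonempty interior. We normalize $x$ so that $K'\cap\{y=0\}=[0,1]\times\{0\}$.

By compactness, $c(\lambda):=-\min_{K'}(x+\lambda y)$ tends to $0$ as $\lambda\to\infty$. Choose $\lambda_j\ge1$ with $j\,c(\lambda_j)\to0$, and set
\[
\varphi_j(x,y):=\big(\,j(x+\lambda_jy+c(\lambda_j)),\ j^2\lambda_jy\,\big).
\]
Then $\varphi_j(K')\subseteq\R_+^2$. For fixed $X,Y>0$, the point $(x_j,y_j):=\varphi_j^{-1}(X,Y)$ satisfies $jx_j\to X$, $y_j>0$ and $jy_j\to0$. The set $K'$ contains a triangle with base $[0,1]\times\{0\}$, so it contains $(x_j,y_j)$ for large $j$. Apply Theorem \ref{limit}.
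\end{proof}

\begin{proof}[Proof of Theorem \ref{polyhedra}]
In suitable affine coordinates $K=\R^{d-b}\times K_0$, where $K_0\subseteq\R^b$ is a polyhedron with a vertex. The case $n\ge4$ is contained in Theorem \ref{convex}(i).

\smallskip
\textbf{Case 1}: $n=3$. If $b\ge2$, at least two facets meet at a vertex of $K_0$, and $\cP_3(K)$ is not a shadow by Theorem \ref{convex}(ii). If $b=0$, then $\cP_3(K)=\cP_2(\R^d)$ is a shadow.

If $b=1$, we may take $K_0$ to be $\R_+$ or $[0,1]$. A cubic $f(x,t)$ which is nonnegative on $\R^{d-1}\times K_0$ has degree at most $2$ in $x$. Nonnegativity on $K$ is equivalent to the nonnegativity on $\R^d$ of $f(x,s^2)$, respectively of $(1+s^2)^3f(x,\frac{s^2}{1+s^2})$. A nonnegative polynomial which has degree at most $2$ in all variables but one, taken together, is a sum of squares \cite[Section 7]{CLR}. So $\cP_3(K)$ is a linear preimage of a cone $\Sigma U^2$.

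\smallskip
\textbf{Case 2}: $n=2$ and $b\le3$. Homogenization identifies $\cP_2(K)$ with the quadratic forms nonnegative on $\R^{d-b}\times C$, for a pointed polyhedral cone $C\subseteq\R^{b+1}$. We triangulate $C$, as in \cite{AB}. Since finite intersections of shadows are shadows, we may assume that $C=\R_+^{b+1}$. Completing squares in the first $d-b$ variables writes such a form as a positive semidefinite form plus a form in the last $b+1\le4$ variables which is nonnegative on the orthant. Diananda's theorem now gives a description of the form \eqref{lmi}.

\smallskip
\textbf{Case 3}: $n=2$ and $b\ge4$. Suppose that $\cP_2(K)$ is a shadow. Projecting onto $K_0$ and passing to the tangent cone at a vertex, we obtain a pointed polyhedral cone $C$ of dimension $b$ for which $\cP_2(C)$ is a shadow.

Let $G$ be a facet of $C$, cut out by a linear function $y\ge0$. Choose $v_0$ with $y(v_0)=1$ and a point $g$ in the relative interior of $G$, and let $v:=v_0-\lambda g$. For large $\lambda$, each of the finitely many generators $z$ of $C$ satisfies $z-y(z)v\in G$. In the coordinates $(z-y(z)v,\,y(z))$ we then have $C\subseteq G\times\R_+$. Moreover, if $z'$ is in the relative interior of $G$, then $(z',y)\in C$ for all small $y>0$. Theorem \ref{limit}, with $\varphi_j(z',y):=(z',jy)$, shows that $\cP_2(G\times\R_+)$ is a shadow.

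We repeat this argument with $G$ in place of $C$, leaving the factors $\R_+$ already obtained unchanged. After finitely many steps we find that $\cP_2(\R_+^b)$ is a shadow, and hence so is $\cP_2(\R_+^4)$. This contradicts the result of \cite{BKT} on copositive matrices.
\end{proof}

\begin{remark}
Forms of degree $n$ in $r$ variables which are nonnegative on $\R_+^r$ correspond to elements of $\cP_n(\R_+^{r-1})$. Hence the cone of these \emph{copositive forms}, and the dual cone of completely positive tensors, are shadows exactly when $r\le2$, or $n=1$, or $n=2$ and $r\le4$.
\end{remark}

\begin{remark}
R. Hildebrand \cite{Hild} proved that the cubic polynomials nonnegative on the unit sphere of $\R^3$ form a shadow. Restricting to polynomials in two of the variables, we see that the closed unit disk is semidefinite in degree $3$. By Theorem \ref{convex}(i), the disk is therefore semidefinite in degree $n$ if and only if $n\le3$. In particular, the restriction $n\ge4$ in Theorem \ref{convex}(i) cannot be removed. We have not determined which smooth, strictly convex bodies are semidefinite in degree $3$.
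\end{remark}

\section{Hyponormal Completions May Not Suffice}\label{hypo}

The existence of an $\ell$-hyponormal completion involves the infinitely many matrices \eqref{lhypo}, so Theorem \ref{main} does not directly rule it out as a test for SCP. We show here that this test also fails for cubic data, and that a single set of weights defeats it for all $\ell$. The inductive choice of large moments below is a standard device for producing positive sequences which are not moment sequences (cf. \cite{Fri}).

\begin{example}
Let $d=2$, and let $\Omega_2$ be given by $\beta_{ij}:=\alpha_{ji}$ and
\[
\alpha_{00}^2=\tfrac8{11},\quad\alpha_{10}^2=1,\quad\alpha_{01}^2=\tfrac12,\quad\alpha_{20}^2=\tfrac{11}8,\quad\alpha_{11}^2=2,\quad\alpha_{02}^2=1 .
\]
Then $\Omega_2$ has an $\ell$-hyponormal completion for every $\ell\ge1$, but no subnormal completion.

The moments are $\gamma_{00}=\gamma_{30}=\gamma_{03}=1$ and $\gamma_{11}=\frac4{11}$, and the other six equal $\frac8{11}$. By Schur's inequality,
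\[
x^3+y^3+1+3xy-(x^2y+xy^2+x^2+y^2+x+y)\ \ge\ 0\qquad\text{on }\R_+^2 .
\]
The pairing of this polynomial with $\gamma$ is $-\frac3{11}$, so there is no subnormal completion.

On the other hand, each $M_\bu(1)$ with $|\bu|\le1$ is, up to a permutation of the indices,
\[
\frac1{11}\begin{pmatrix}11&8&8\\8&8&4\\8&4&8\end{pmatrix}.
\]
The integer matrix has leading minors $11$, $24$ and $16$. Thus $M_\bu(r)$ is positive definite whenever $|\bu|+2r\le3$. For $|\bk|\ge4$ put
\[
\gamma_\bk:=w_{|\bk|}\,b_\bk,\qquad b_\bk:=\int_0^1s^{k_1}(1-s)^{k_2}\,ds,
\]
where $w_4,w_5,\dots>0$ are chosen successively as follows. If $|\bu|+2r=j$ and $r\ge1$, then $w_j$ enters $M_\bu(r)$ only through the diagonal block $w_j(b_{\bu+\bk+\bk'})_{|\bk|=|\bk'|=r}$. This block is $w_j$ times a Gram matrix of linearly independent functions, and the complementary block $M_\bu(r-1)$ is positive definite by induction. So these finitely many matrices are positive definite once $w_j$ is large. In the same way we make the Hankel matrix $(w_{4+e+i+i'})_{0\le i,i'\le r}$ positive definite, where $e\in\{0,1\}$ and $4+e+2r=j$. Then $(w_{4+i})_{i\ge0}$ is a Stieltjes moment sequence.

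Now fix $\ell$. By Gaussian quadrature there is a finitely atomic measure $\rho$ on $\R_+$ with $w_j=\int t^{j-4}\,d\rho(t)$ for $4\le j\le2\ell+3$. Redefine $w_j$ by this formula for $j>2\ell+3$. These numbers are positive, because $w_5>0$. For $|\bk|\ge4$ the ratios $\gamma_{\bk+\be_i}/\gamma_\bk$ do not exceed the largest atom of $\rho$, so \eqref{moments} defines a commuting weighted shift which begins with $\Omega_2$. If $|\bu|\le3$, the matrix $M_\bu(\ell)$ has not been changed and is positive definite. If $|\bu|\ge4$, it is the Gram matrix of the functions $(ts)^{k_1}(t-ts)^{k_2}$, $|\bk|\le\ell$, with respect to the positive measure
\[
t^{|\bu|-4}s^{u_1}(1-s)^{u_2}\,ds\,d\rho(t).
\]
Hence \eqref{lhypo} holds, and the shift is $\ell$-hyponormal.
\end{example}

\end{document}
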